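\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{condition}[thm]{Condition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BE}{\mathfrak{S}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The interval hypothesis for coalgebras]{The interval hypothesis for model-categories of coalgebras over operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

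\begin{abstract}
J.~R.~Smith constructed a model structure on the coalgebras over an operad with projective components, assuming that the Barratt--Eccles operad coacts on it. We replace this assumption by an explicit necessary and sufficient condition for a class of Hopf operads that contains the chains, over any commutative ring, on every reduced simplicial operad. For such chains over the integers, the model structure exists exactly when the symmetric groups act freely. For general operads the assumption cannot be deleted. The model structure does not exist for Leibniz, Lie or pre-Lie coalgebras in characteristic zero, or for the chains on the linear isometries operad, and its existence is undecidable for finitely presented operads with free components.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a field of characteristic zero, the algebras over any operad inherit a model structure from chain-complexes. The corresponding statement for coalgebras depends on the operad. Getzler and Goerss \cite{GG} proved it for non-negatively graded coassociative coalgebras over a field. Smith \cite{Smith} treated unbounded coalgebras over an operad $\V$, over a field or $\ZZ$, with chain-homotopy equivalences as weak equivalences and degreewise split injections as cofibrations. He assumed that the $\V(n)$ are $S_n$-projective of finite type, that $\V(1)$ is the ground ring, and that the Barratt--Eccles operad $\BE$ coacts on $\V$. We call the last assumption the \emph{interval hypothesis}, since it serves to make the tensor product of a coalgebra with the unit interval a coalgebra.

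Hess, K\k{e}dziorek, Riehl and Shipley \cite{HKRS}, with a correction in \cite{GKR}, showed that cylinder objects suffice over any commutative ring. They obtain cylinders by assuming a coaction together with a suitable cylinder on the ground ring. Le Grignou and Lejay \cite{LL} call an operad \emph{coadmissible} if the model structure exists. They prove that planar operads, and cofibrant operads in characteristic zero, are coadmissible. The model structure for cofibrant operads is the starting point of the rectification theorem in \cite{PRY}. On the negative side, the commutative operad is known to fail even in characteristic zero; see \cite{CLM}, \cite{LL} and \cite[Proposition~2.11]{Stonek}. These results leave open which operads have cylinders.

Our main result, theorem~\ref{thm:main}, answers this for the Hopf operads described in condition~\ref{cond:main}. They include the chains, over any ring $R$, on a simplicial operad $\KK$ whose components $\KK(0)$ and $\KK(1)$ are points. In that case the model structure exists \emph{if and only if}
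\begin{enumerate}
\item[(a)] the stabilizer of each vertex of each $\KK(n)$ has order invertible in $R$, and
\item[(b)] no vertex of $\KK(2)$ is both commutative and associative.
\end{enumerate}
Over $\ZZ$ this says that the symmetric groups act freely. For these operads, then, the interval hypothesis can be deleted from Smith's theorem over $\ZZ$, and his projectivity hypothesis becomes necessary and sufficient. Each Hopf operad that passes the test can also take the place of $\BE$ in his theorem.

The strongest statement one could hope for is that the interval hypothesis can be deleted over $\ZZ$ for \emph{all} operads. We disprove it: the Leibniz operad is a counterexample (theorem~\ref{thm:lie}), and the same proof excludes Lie and pre-Lie coalgebras in characteristic zero. We also show that the restrictions on $\KK(0)$ and $\KK(1)$ are both needed, over every nonzero ring. The chains on the linear isometries operad are not coadmissible (theorem~\ref{thm:isom}). Among operads without a constant that satisfy all of Smith's other hypotheses, coadmissibility is undecidable (theorem~\ref{thm:undec}), so no algorithmic criterion covers all operads.

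In \S~\ref{sec:notation} we fix notation. In \S~\ref{sec:model} we put the cylinder criterion of \cite{HKRS} in a form in which the cylinder need not be equivalent to its ends. Section~\ref{sec:main} proves the main theorem. Its key step orders the inputs of each operation at random, compatibly with composition, and averages the resulting maps to $\BE$. Section~\ref{sec:examples} contains the examples and counterexamples.

The random orders come from a unique factorization theorem for set operads, proved in appendix~\ref{app:factor}. Appendix~\ref{app:coalg} contains two constructions with coalgebras.

As in \cite{HKRS}, we allow arbitrary underlying modules, where \cite{Smith} uses nearly free ones. Our negative results apply to the nearly free category too, since each exhibits a morphism of $R$-free coalgebras that cannot be factored as a cofibration followed by a weak equivalence. We do not treat the pointed irreducible coalgebras of \cite{Smith}, and we do not classify the Hopf operads outside condition~\ref{cond:main}.

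\section{Notation and conventions}\label{sec:notation}

The letter $R$ denotes a nonzero commutative ring and $\Ch$ the category of unbounded chain-complexes of $R$-modules. Signs follow the Koszul rule. The unit interval $I$ has basis $p_0,p_1$ in degree $0$ and $q$ in degree $1$, with $\partial q=p_1-p_0$.

We index operads by finite sets $J$ and write $\V(n)=\V(\{1,\dots,n\})$. The suboperad $\V_{>0}$ is obtained by discarding $\V(0)$.

\begin{defn}
A \emph{$\V$-coalgebra} is a complex $C$ with chain-maps
\[
\V(J)\otimes C\to C^{\otimes J},\qquad u\otimes c\mapsto u(c),
\]
that are natural for bijections and compatible with composition and the unit.
\end{defn}

\begin{rem*}
No conilpotence is assumed. A ring homomorphism $R\to k$ takes $\V$-coalgebras to $\V\otimes k$-coalgebras by extension of scalars.
\end{rem*}

\begin{defn}
A \emph{Hopf operad} $\HH$ is an operad in coassociative counital differential graded coalgebras. The counits $\eps$ make $R$ an $\HH$-coalgebra. A \emph{coaction} of $\HH$ on an operad $\V$ is an operad morphism $\delta\colon\V\to\V\otimes\HH$ with $(1\otimes\eps)\delta=1$.
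\end{defn}

A Hopf operad coacts on itself. If it is non-negatively graded, its degree-zero part $\HH_0$ is a Hopf suboperad.

\begin{example}
The linear span $R[\OO]$ of a set operad is a Hopf operad. So are the normalized chains $N_*(\KK)$ on a simplicial operad, with the Alexander--Whitney coproduct and the shuffle map.

For a set $Y$, let $EY$ be the simplicial set whose $d$-simplices are all tuples $(y_0,\dots,y_d)$. Let $\As(J)$ be the set of linear orders on $J$. The Barratt--Eccles operad is $\BE=N_*(E\As)$. By \cite[\S~2]{BF}, the normalized chains on a simplicial set form an $\BE_{>0}$-coalgebra, naturally, and a point gives the coalgebra $R$. This applies to $I=N_*(\Delta^1)$.
\end{example}

\begin{defn}
A set operad or simplicial operad $\OO$ is \emph{reduced} if $\OO(0)$ and $\OO(1)$ are points. For $u\in\OO(J)$ and $T\subseteq J$, the \emph{restriction} $u|_T\in\OO(T)$ is obtained by inserting the constant into the inputs outside $T$. We use the same notation in any operad with $\V(0)=R$.

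For $m\in\OO(2)$ put $m^{\mathrm{op}}(x,y)=m(y,x)$. We call $m$ \emph{commutative} if $m=m^{\mathrm{op}}$, and \emph{associative} if $m(m(x,y),z)=m(x,m(y,z))$.
\end{defn}

\section{Model categories}\label{sec:model}

\begin{defn}
A morphism of $\V$-coalgebras is a \emph{weak equivalence} if it is a chain-homotopy equivalence, and a \emph{cofibration} if it is a split injection of graded modules. It is a \emph{fibration} if it has the right lifting property for the cofibrations that are weak equivalences. The operad $\V$ is \emph{coadmissible} if these classes form a model structure.
\end{defn}

The same classes form the Hurewicz model structure on $\Ch$. This structure is \emph{accessible}: the category is locally presentable and the factorizations are given by accessible functors \cite[\S~4]{HKRS}. We use the following result.

\begin{thm}[{\cite[Corollary~3.3.4]{HKRS}, \cite{GKR}}]\label{thm:transfer}
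Let $U$ be a left adjoint from a locally presentable category to an accessible model category. Call $f$ a cofibration or a weak equivalence if $Uf$ is one. These classes determine a model structure if and only if every morphism with the right lifting property for all cofibrations is a weak equivalence.
\end{thm}

\begin{defn}
A \emph{weak cylinder} for a $\V$-coalgebra $C$ is a factorization
\[
C\oplus C\xrightarrow{(i_0,i_1)}Z\longrightarrow C
\]
of the fold map in $\V$-coalgebras, in which $(i_0,i_1)$ is a cofibration and $i_0$ is chain-homotopic to $i_1$.
\end{defn}

\begin{prop}\label{prop:cyl}
An operad is coadmissible if and only if each of its coalgebras has a weak cylinder.
\end{prop}

\begin{rem*}
This is a small variation on \cite[Theorem~2.2.1]{HKRS} and \cite[Proposition~9.2]{LL}, which dualize Quillen's path object argument.
\end{rem*}

\begin{proof}
If $\V$ is coadmissible, factor the fold map as a cofibration followed by a weak equivalence. Then $i_0$ and $i_1$ are sections of the same chain-homotopy equivalence, so they are chain-homotopic.

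For the converse, note that the category of $\V$-coalgebras is obtained from $\Ch$ by an inserter, which adjoins the maps $\V(n)\otimes C\to C^{\otimes n}$, and by equifiers, which impose the axioms. All the functors involved are accessible, so the category is accessible \cite[2.72, 2.76]{AR}. The forgetful functor creates colimits, because $\V(n)\otimes-$ preserves them. Hence the category is locally presentable and the forgetful functor is a left adjoint.

Let $f\colon A\to B$ have the right lifting property for all cofibrations. Lifting against $0\to B$ gives a section $s$ of $f$. Let $Z$ be a weak cylinder for $A$. The morphisms $(1,sf)\colon A\oplus A\to A$ and $Z\to A\xrightarrow{f}B$ form a lifting problem against $f$. A solution $F\colon Z\to A$ gives $1=Fi_0\simeq Fi_1=sf$. So $f$ is a weak equivalence and theorem~\ref{thm:transfer} applies.
\end{proof}

\begin{defn}
A \emph{weak interval} is a complex $X$ together with
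\begin{enumerate}
\item cycles $p_0,p_1$ that form a basis of a direct summand of $X_0$,
\item an element $q\in X_1$ with $\partial q=p_1-p_0$,
\item a chain-map $\eps\colon X\to R$ with $\eps(p_0)=\eps(p_1)=1$.
\end{enumerate}
For a Hopf operad $\HH$, an \emph{$\HH$-interval} is a weak interval with an $\HH$-coalgebra structure for which $p_0,p_1\colon R\to X$ and $\eps$ are morphisms.
\end{defn}

\begin{rem*}
These notions are preserved by extension of scalars. On a weak interval we always fix a linear form $a\colon X\to R$ of degree zero with $a(p_0)=0$ and $a(p_1)=1$. It is not a chain-map.
\end{rem*}

\begin{cor}\label{cor:hopf}
For a Hopf operad $\HH$, the following are equivalent: $\HH$ is coadmissible; an $\HH$-interval exists; every operad with a coaction of $\HH$ is coadmissible.
\end{cor}

\begin{proof}
A weak cylinder for $R$ is an $\HH$-interval. If $X$ is an $\HH$-interval, $\HH$ coacts on $\V$, and $C$ is a $\V$-coalgebra, then $C\otimes X$ is a $\V$-coalgebra through $\delta$. It is a weak cylinder for $C$, with homotopy $c\mapsto(-1)^{|c|}c\otimes q$. Finally, $\HH$ coacts on itself.
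\end{proof}

\section{Model-categories of coalgebras}\label{sec:main}

\subsection{Description of the operads}

\begin{condition}\label{cond:main}
The Hopf operad $\HH$ is non-negatively graded, with $\HH(0)=R$ and $\HH(1)_0=R$, and one of the following holds.
\begin{enumerate}
\item[(i)] $\HH_0=R[\OO]$ for a set operad $\OO$.
\item[(ii)] $R$ is a field, the coalgebras $\HH(n)_0$ are cocommutative, and $\HH(2)_0$ is finite-dimensional. In this case $\OO$ denotes the set operad of group-like elements of $\HH_0$ over an algebraic closure of $R$.
\end{enumerate}
\end{condition}

In both cases $\OO$ is reduced.

\begin{thm}\label{thm:main}
Under condition~\ref{cond:main}, the following are equivalent.
\begin{enumerate}
\item $\HH$ is coadmissible.
\item Every operad with a coaction of $\HH$ is coadmissible.
\item The set operad $\OO$ has these two properties:
\begin{enumerate}
\item for all $n$, the stabilizer in $S_n$ of each element of $\OO(n)$ has order invertible in $R$;
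\item no element of $\OO(2)$ is both commutative and associative.
\end{enumerate}
\end{enumerate}
In case \textup{(i)} they are also equivalent to:
\begin{enumerate}
\item[(4)] The unit interval $I$ can be made an $\HH$-interval.
\end{enumerate}
\end{thm}

\begin{rem*}
Smith's interval hypothesis is the case $\HH=\BE$, $\OO=\As$ of statement~(2). The operad that receives the coaction need not be Hopf, projective or of finite type.
\end{rem*}

\begin{cor}\label{cor:simplicial}
Let $\KK$ be a reduced simplicial operad, for instance the singular complex of a topological operad with one point in arities $0$ and $1$.
\begin{enumerate}
\item Over $\ZZ$, the operad $N_*(\KK)$ is coadmissible if and only if each $S_n$ acts freely on $\KK(n)$. Equivalently, each $N_*(\KK(n))$ is degreewise $\ZZ S_n$-projective.
\item Over a $\mathbb{Q}$-algebra, it is coadmissible if and only if no vertex of $\KK(2)$ is commutative and associative.
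\end{enumerate}
\end{cor}

\begin{proof}
Apply the theorem with $\OO$ the operad of vertices. Over $\ZZ$, property (a) says that the actions on vertices are free, which implies (b). An action that is free on vertices is free on all simplices, and a permutation module over $\ZZ$ is projective only if the action is free. Over a $\mathbb{Q}$-algebra, (a) is automatic.
\end{proof}

By corollary~\ref{cor:hopf}, it remains to show that (3) holds when an $\HH$-interval exists, and to construct an $\HH$-interval from (3), equal to $I$ in case (i).

\subsection{Proof of necessity}

The first lemma is a form of the classical fact that a derivation of a commutative ring kills idempotents.

\begin{lem}\label{lem:idem}
Let $M$ be a finite-dimensional complex over a field, and let $T$ be a linear endomorphism of degree zero that commutes with $[\partial,T]$. Suppose that $Tx_0=0$, that $Tx_1=x_1$, and that $x_1-x_0$ is a boundary. Then $x_1$ is a boundary.
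\end{lem}

\begin{proof}
The projection $P$ onto the generalized $1$-eigenspace of $T$ is a polynomial $f(T)$. So $[\partial,P]=f'(T)[\partial,T]$ commutes with $P$. Now $P^2=P$ gives $(1-2P)[\partial,P]=0$, and $(1-2P)^2=1$. Hence $P$ is a chain-map, and $x_1=P(x_1-x_0)$ is a boundary.
\end{proof}

\begin{lem}\label{lem:com}
No weak interval $X$ carries a coassociative, cocommutative chain-map $\Delta\colon X\to X\otimes X$ with $\Delta p_i=p_i\otimes p_i$ for $i=0,1$.
\end{lem}

\begin{proof}
After reduction modulo a maximal ideal, $R$ is a field. For a homogeneous linear form $f$ put $T_f=(1\otimes f)\Delta$. Then
\[
T_fT_g=\pm T_{(f\otimes g)\Delta},\qquad[\partial,T_f]=\pm T_{f\partial},
\]
and $T_a$ commutes with every $T_f$ by cocommutativity. The span $M$ of $p_0$, $p_1$, $q$ and all the $T_fq$ is finite-dimensional, since $\Delta q$ is a finite sum. By the two formulas it is stable under $\partial$ and $T_a$. Lemma~\ref{lem:idem} shows that $p_1$ is a boundary, contrary to $\eps(p_1)=1$.
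\end{proof}

Now let $X$ be an $\HH$-interval. In case (ii), extend scalars to the algebraic closure. In both cases $X$ becomes an $R[\OO]$-interval, and lemma~\ref{lem:com} gives (b).

For (a), let a prime $\ell$ divide the order of the stabilizer of $u\in\OO(n)$. Take an element of order $\ell$ in that stabilizer and restrict $u$ to one of its nontrivial orbits. This gives $v\in\OO(\ell)$ fixed by an $\ell$-cycle. Since $v$ acts by a chain-map,
\[
1=a^{\otimes\ell}\bigl(v(p_1-p_0)\bigr)=\sum_{i=1}^{\ell}\bigl(a^{\otimes(i-1)}\otimes a\partial\otimes a^{\otimes(\ell-i)}\bigr)\bigl(v(q)\bigr).
\]
The $\ell$ summands are equal, because $v(q)$ is cyclically invariant and each summand involves only one factor of odd degree. So $\ell$ is invertible.

\subsection{Proof of sufficiency}\label{sub:suff}

Assume (a) and (b). We use the terminology of appendix~\ref{app:factor}. An indecomposable operation is called \emph{prime} unless it is binary and associative. We make two choices.

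An \emph{orientation} selects one member, called positive, from each pair $\{m,m^{\mathrm{op}}\}$ of associative operations. By (b) the two members are distinct.

A \emph{weighting} assigns to each prime $v\in\OO(J)$ a function $\mu_v\colon\As(J)\to R$ with sum $1$, naturally for bijections. To obtain one, choose a representative of each isomorphism class of primes, average one linear order over its stabilizer, and transport the result along bijections. This is possible by (a).

\begin{prop}\label{prop:random}
An orientation and a weighting determine an operad morphism
\[
\varphi\colon N_*(E\OO)_{>0}\to\BE_{>0}
\]
that preserves the counits.
\end{prop}

\begin{rem*}
The morphism is only $R$-linear: if some stabilizer is nontrivial, there is no map of set operads $\OO_{>0}\to\As_{>0}$. Nor need $\varphi$ respect the constant in arity zero, which we will restore afterwards.
\end{rem*}

\begin{proof}
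Let $u\in\OO(J)$ with $J\neq\emptyset$, and take a complete factorization of $u$. Record each vertex as a pair $(\pi,v)$, where $\pi$ is the set of leaf-sets of its branches and $v\in\OO(\pi)$ is its label. Let $P(u)$ be the set of pairs with $v$ prime.

Suppose that $\omega$ assigns a linear order $\omega_{\pi,v}$ on $\pi$ to each $(\pi,v)\in P(u)$. Every other vertex is $m(A,B)$ for a unique positive $m$ and a unique ordering $(A,B)$ of its branches, and there we put $A$ before $B$. The branches at all vertices are now ordered, so the leaves acquire a linear order $\omega(u)\in\As(J)$.

A move $m(m(A,B),C)\leftrightarrow m(A,m(B,C))$ does not change $P(u)$. It does not change $\omega(u)$ either: both sides give $A<B<C$ if $m$ is positive, and $C<B<A$ otherwise. By theorem~\ref{thm:factor}, $P(u)$ and $\omega(u)$ are independent of the factorization.

For a simplex $(u_0,\dots,u_d)$ of $E\OO(J)$, put $P=\bigcup_jP(u_j)$ and
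\begin{equation}\label{eq:phi}
\varphi(u_0,\dots,u_d)=\sum_{\omega}\Bigl(\prod_{(\pi,v)\in P}\mu_v(\omega_{\pi,v})\Bigr)\bigl(\omega(u_0),\dots,\omega(u_d)\bigr),
\end{equation}
where $\omega$ runs over all assignments of orders to the members of $P$. Each $\mu_v$ has sum $1$. So the coefficients in \eqref{eq:phi} have sum $1$, and the value is unchanged if $P$ is replaced by a larger finite set of prime pairs. It follows that $\varphi$ commutes with faces and degeneracies. It is natural in $J$ and preserves the operadic unit.

Let $(w_0,\dots,w_d)$ be a simplex of $E\OO(S)$ with $S\ne\emptyset$, and let $s\in J$. Grafting complete factorizations of $u_j$ and $w_j$ gives a complete factorization of $u_j\circ_sw_j$. The prime pairs of the composite simplex are therefore of two kinds: those of the $w_j$, and those of the $u_j$ with $s$ replaced by $S$. This replacement is injective. No pair is of both kinds, since all blocks of a pair of the first kind lie in $S$, whereas a pair of the second kind has a block disjoint from $S$.

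An assignment for the composite simplex is thus the same as a pair $(\omega',\omega'')$ of assignments for the two simplices. Its coefficient is the product of theirs, and it gives $u_j\circ_sw_j$ the order $\omega'(u_j)\circ_s\omega''(w_j)$. So $\varphi$ is a morphism of operads in simplicial $R$-modules. Now take normalized chains.
\end{proof}

In case (i), lemma~\ref{lem:extend} extends the identification $\HH_0=R[\OO]$ to a morphism of Hopf operads $\HH\to N_*(E\OO)$. Composing with $\varphi$ gives a morphism $\HH_{>0}\to\BE_{>0}$ that preserves counits. By lemma~\ref{lem:counit}, $I$ is an $\HH$-interval. This proves theorem~\ref{thm:main} in case (i).

\subsection{The case of a field}

Suppose that (ii), (a) and (b) hold. Write $k=R$, and let $k^s$ be its separable closure. The cocommutative coalgebra $\HH(n)_0\otimes k^s$ is the direct sum of its irreducible components. These stay irreducible over the algebraic closure, which is purely inseparable over $k^s$, so they are indexed by $\OO(n)$. Sending an element $x$ of the component of $u$ to $\eps(x)u$ defines a Galois-equivariant morphism of Hopf operads
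\[
\HH_0\otimes k^s\to k^s[\OO].
\]
The Galois group acts on $\OO$ with open stabilizers, and $\OO(2)$ is finite. So there is a finite extension $k'\subseteq k^s$ such that $\Gamma=\mathrm{Gal}(k^s/k')$ fixes $\OO(2)$ pointwise. Every orientation is then $\Gamma$-invariant.

We claim that there is a $\Gamma$-equivariant weighting over $k^s$. Let $\Omega\subseteq\OO(n)$ be an $S_n$-orbit of primes, and let $W$ be the space of $S_n$-equivariant maps $\Omega\to k^s[\As(n)]$. The open subgroup $\Gamma_\Omega$ preserving $\Omega$ acts continuously and semilinearly on $W$. The sum of coefficients is an equivariant linear form on $W$, and it is nonzero by (a). By Galois descent $W$ is spanned by invariants, so after rescaling some invariant has sum $1$. Do this for one $\Omega$ in each $\Gamma$-orbit and transport by $\Gamma$. This proves the claim.

Lemma~\ref{lem:extend} and formula~\eqref{eq:phi} now give a $\Gamma$-equivariant morphism $\HH_{>0}\otimes k^s\to\BE_{>0}\otimes k^s$. Taking invariants and applying lemma~\ref{lem:counit}, we see that $I\otimes k'$ is an $\HH\otimes k'$-interval.

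Its dual $\mathrm{Hom}_k(I,k')$ is a finite-dimensional $\HH$-algebra over $k$. The subcomplex
\[
A=\{f\mid f(p_0),f(p_1)\in k\}
\]
is a subalgebra containing $k\eps$, so $X=\mathrm{Hom}_k(A,k)$ is an $\HH$-coalgebra with a morphism to $k$. The evaluations at $p_0$ and $p_1$ are linearly independent elements of $X$ and define morphisms $k\to X$. Choose a $k$-linear map $\tau\colon k'\to k$ with $\tau(1)=1$. Up to sign, the difference of the two evaluations is the boundary of $f\mapsto\tau(f(q))$. So $X$ is an $\HH$-interval, and theorem~\ref{thm:main} is proved.\qed

\subsection{The bounded case}

Over a field, non-negatively graded complexes form a combinatorial model category with the injections as cofibrations and the quasi-isomorphisms as weak equivalences. All the intervals constructed above lie in degrees $0$ and $1$. So, over a field, theorem~\ref{thm:main} holds with the same proof for non-negatively graded coalgebras.

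\section{Examples}\label{sec:examples}

\begin{example}
The commutative, Poisson and Gerstenhaber operads are Hopf operads with a group-like commutative associative product. By corollary~\ref{cor:hopf} and lemma~\ref{lem:com}, they are not coadmissible over any nonzero ring.
\end{example}

\begin{example}
Let $\OO(J)$ be the set of tournaments on $J$, composed by substitution at a vertex. An automorphism of order $2$ would reverse an edge, so all stabilizers have odd order and (b) holds. For an odd prime $\ell$, the tournament on $\ZZ/\ell$ with edges $i\to i+j$, $1\le j<\ell/2$, has an automorphism of order $\ell$. Hence $R[\OO]$ is coadmissible exactly when all odd primes are invertible in $R$.
\end{example}

\subsection{Leibniz, Lie and pre-Lie coalgebras}

A Leibniz algebra has a bracket for which each $[x,-]$ is a derivation. For $n\ge1$ the component $\mathrm{Leib}(n)$ is the regular representation of $S_n$ \cite{LP}, and $\mathrm{Leib}(0)=0$. So this operad satisfies all the hypotheses of \cite{Smith} other than the interval hypothesis.

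\begin{thm}\label{thm:lie}
Suppose that $R$ maps to a field $k$ of characteristic zero. Let $\V$ be an operad with morphisms $\mathrm{Leib}\to\V\to\mathrm{PreLie}$ whose composite sends the bracket to the commutator. Then $\V$ is not coadmissible. In particular, the Leibniz, Lie and pre-Lie operads are not coadmissible over $\ZZ$ or over a field of characteristic zero.
\end{thm}

\begin{rem*}
The proof uses the dual of a Lie algebra of vector fields. Such duals are the standard examples of Lie coalgebras that are not locally finite, a phenomenon found by Michaelis \cite{Mich}.
\end{rem*}

\begin{proof}
We grade algebras cohomologically. Let $W$ be the module of vector fields
\[
\xi=\xi_t\partial_t+\xi_\theta\partial_\theta+\xi_\sigma\partial_\sigma
\]
with coefficients in $R[[t]]\otimes\Lambda(\theta,\sigma)$, where $|t|=0$ and $|\theta|=|\sigma|=1$. It has the pre-Lie product $\xi\triangleright\eta=\sum_c\xi(\eta_c)\partial_c$, whose commutator is the bracket of vector fields. The operator $d=[\theta\partial_t,-]$ has square zero. It is a derivation of $\triangleright$ because $\theta\partial_t$ has linear coefficients. The fields whose coefficients have no constant term form a differential graded subalgebra $W_+$.

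Let $B$ and $C$ be the free modules spanned by the Taylor coefficients, regarded as linear forms on $W$ and on $W_+$. Each coefficient of $\xi\triangleright\eta$ or $d\xi$ depends on finitely many coefficients of $\xi$ and $\eta$. So $B$ and $C$ are pre-Lie coalgebras with duals $W$ and $W_+$, and restriction $B\to C$ is a morphism. Suppose that it factors in $\V$-coalgebras as
\[
B\xrightarrow{\iota}Z\xrightarrow{\pi}C,
\]
with $\iota$ a cofibration and $\pi$ a weak equivalence. Extending scalars, we may assume $R=k$.

Let $z\in B_{-1}$ be the constant term of $\xi_\sigma$. It vanishes on $W_+$, and it is a cycle because $(d\xi)_\sigma=\theta\partial_t\xi_\sigma$. Since $\pi\iota z=0$, there is $w\in Z_0$ with $\partial w=\iota z$.

The graded dual $L$ of $Z$ is a differential graded Leibniz algebra. The map $\iota^*\colon L\to W$ is onto, and $\iota^*\pi^*$ is the inclusion of $W_+$. Choose $x\in L^{-1}$ over $\partial_\theta$. Then $dx$ lies over $\partial_t$, and $D=[dx,-]$ is a derivation of $L$ of degree zero that commutes with $d$. Define elements of $L^0$ by
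\[
y_i=\pi^*(t^i\theta\partial_\theta),\qquad m_j=\pi^*(t^j\theta\partial_\sigma)\qquad(i,j\ge0).
\]
They satisfy $[y_i,m_j]=m_{i+j}$ and $dm_j=0$. Hence $D^{n+1}m_j=d[x,D^nm_j]$, and
\[
\langle D^{n+1}m_j,w\rangle=\pm z\bigl([\partial_\theta,(\partial_t^nt^j)\,\theta\partial_\sigma]\bigr)=\pm\, j!\,\delta_{nj},
\]
with a sign independent of $n$ and $j$. Also $\langle m_j,w\rangle=0$ for all $j$ beyond some $j_0$, because $\pi w$ is a finite combination of Taylor coefficients. Therefore, in $k[[\tau]]$,
\[
\langle e^{\tau D}m_j,w\rangle=\pm\frac{\tau^{j+1}}{j+1}\qquad(j>j_0).
\]

Write the part of the cobracket of $w$ in $Z_0\otimes Z_0$ as $\sum_{c=1}^rw'_c\otimes w''_c$. Since $e^{\tau D}$ preserves brackets,
\[
\pm\frac{\tau^{i+j+1}}{i+j+1}=\bigl\langle[e^{\tau D}y_i,e^{\tau D}m_j],w\bigr\rangle=\sum_{c=1}^r\langle e^{\tau D}y_i,w'_c\rangle\,\langle e^{\tau D}m_j,w''_c\rangle
\]
for $i\ge0$ and $j>j_0$. Dividing row $i$ by $\tau^i$ and column $j$ by $\tau^{j+1}$, we find that the infinite matrix $\bigl(1/(i+j+1)\bigr)$ has rank at most $r$ over $k((\tau))$. But its minors of every size are nonzero Cauchy determinants.
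\end{proof}

\subsection{The linear isometries operad}

Let $\LL(J)$ be the space of linear isometric embeddings $\bigoplus_J\mathbb{R}^\infty\to\mathbb{R}^\infty$. Its singular chains form the $E_\infty$-operad of Kriz and May \cite{KM}. The symmetric groups act freely and $\LL(0)$ is a point, but $\LL(1)$ is not.

\begin{thm}\label{thm:isom}
The operad of singular chains on $\LL$ is not coadmissible over any nonzero ring.
\end{thm}

\begin{proof}
Let $X$ be an interval for this Hopf operad. We may assume that $R$ is a field. Choose $f_1,f_2,\ldots\in\LL(1)$ with mutually orthogonal images. For a finite set $U\subset\mathbb{N}$ they define $f_U\in\LL(U)$, and we put $q_U=f_U(q)\in X^{\otimes U}$. Then $\partial q_U=p_1^{\otimes U}-p_0^{\otimes U}$. The constant acts by $\eps$, so applying $\eps$ to the factors outside $U'\subseteq U$ sends $q_U$ to $q_{U'}$.

For disjoint finite sets $U,V$, let $M(U,V)$ be the smallest subspace of $X^{\otimes U}$ such that $M(U,V)\otimes X^{\otimes V}$ contains $q_{U\cup V}$, $p_0^{\otimes(U\cup V)}$ and $p_1^{\otimes(U\cup V)}$. It is a finite-dimensional subcomplex containing $q_U$, $p_0^{\otimes U}$ and $p_1^{\otimes U}$.

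Let $P\subseteq\mathbb{N}$. We claim that $\dim M(U,V)$ is bounded for $U\subseteq P$ and $V\cap P=\emptyset$. This is clear if $P$ or its complement is empty. Otherwise choose $u\in\LL(2)$ whose two images are $\bigoplus_{i\in P}\operatorname{im}f_i$ and $\bigoplus_{i\notin P}\operatorname{im}f_i$. Each $f_{U\cup V}$ is a composite $u(f',f'')$ with $f'\in\LL(U)$ and $f''\in\LL(V)$. So $\dim M(U,V)$ exceeds the rank of the tensor $u(q)\in X\otimes X$ by at most $2$.

The sets $P$ for which a given bound holds form a closed subset of $2^{\mathbb{N}}$. By Baire's theorem, one of these closed subsets has interior. After discarding finitely many indices, $\dim M(U,V)$ is therefore bounded over \emph{all} disjoint $U,V$. Fix a pair for which it is maximal, and put $M=M(U,V)$.

Let $S$ be finite and disjoint from $U\cup V$. We have $M\subseteq M(U,V\cup S)$, and $\eps^{\otimes S}$ maps $M(U\cup S,V)$ onto $M$. By maximality, the inclusion is an equality and the surjection is an isomorphism. Its inverse is a chain-map
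\[
\rho_S\colon M\to M(U\cup S,V)\subseteq M(U,V\cup S)\otimes X^{\otimes S}=M\otimes X^{\otimes S}.
\]
Let $i\ne j$ lie outside $U\cup V$. The pair $(U\cup\{i\},V)$ is also maximal, so $\rho_{\{i,j\}}$ takes values in $M(U\cup\{i\},V)\otimes X$. Applying $\eps$ to the factor $i$ turns it into $\rho_j$. Hence $\rho_{\{i,j\}}=(\rho_i\otimes1)\rho_j$, and the same holds with $i$ and $j$ exchanged.

Put $T_i=(1\otimes a)\rho_i$. It follows that $T_i$ commutes with $[\partial,T_j]=\pm(1\otimes a\partial)\rho_j$ whenever $i\ne j$. Since $M$ is finite-dimensional, some $T_j$ is a linear combination of the other $T_i$, and so commutes with $[\partial,T_j]$. This $T_j$ kills $p_0^{\otimes U}$ and fixes $p_1^{\otimes U}$. By lemma~\ref{lem:idem}, $p_1^{\otimes U}$ is a boundary. This is impossible, since $\eps^{\otimes U}$ sends it to $1$.
\end{proof}

\subsection{Operads without a constant}

\begin{thm}\label{thm:undec}
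Fix any nonzero $R$. Consider the finitely presented set operads $\OO$ for which $\OO(0)$ is empty, $\OO(1)$ is a point and each $\OO(n)$ is a finite free $S_n$-set. No algorithm decides, from a presentation of such an operad, whether $R[\OO]$ is coadmissible. Moreover, some of these operads are coadmissible although they admit no coaction of $\BE$.
\end{thm}

\begin{proof}
We reduce from the word problem, as in the theorems of Markov, Adian and Rabin. Let $G$ be a finitely presented group with unsolvable word problem \cite[Chapter~12]{Rotman}. Fix a finite presentation of $G$ as a semigroup, on an alphabet $\mathcal{A}$ with a letter $e$ representing the identity. For each nonempty word $w$ we will construct, effectively, an operad $\OO_w$ such that $R[\OO_w]$ is coadmissible exactly when $w\ne e$ in $G$.

\emph{The operad.} Take unary symbols $g\in\mathcal{A}\cup\{z\}$, a binary symbol $t$, and the identities
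\begin{gather}
rx=r'x,\qquad zex=zx,\qquad zzx=zx,\label{eq:r1}\\
z\,t(x,y)=zw\,t(y,x),\label{eq:r2}\\
z\,t\bigl(z\,t(x,y),zy'\bigr)=z\,t\bigl(x,z\,t(zy,y')\bigr),\label{eq:r3}
\end{gather}
where $r=r'$ runs over the defining relations of $G$. Write each side in postfix notation and erase the letters $t$. On the right of \eqref{eq:r2}, also exchange $x$ and $y$. If a bullet stands for a maximal nonempty string of unary symbols, then the two sides of each identity have the same pattern: $x\bullet$ in \eqref{eq:r1}, $xy\bullet$ in \eqref{eq:r2}, and $xy\bullet y'\bullet$ in \eqref{eq:r3}.

Now make each unary symbol binary, by giving it a second input that we call \emph{idle}. For each bullet of each identity, choose a list of new variables at least twice as long as the corresponding string on either side. On each side, cut the list into consecutive pieces of length at least $2$, one for each symbol of the string, in order. Fill the idle input of that symbol with the left-bracketed product of its piece under a new binary symbol $\nu$. Finally, on the left side of each identity $\rho$, replace the outermost $\nu$ in the idle input of the root by a new binary symbol $\nu_\rho$.

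In the resulting identities each variable occurs exactly once on each side. They present a set operad $\OO_w$ on finitely many binary generators. So $\OO_w(0)$ is empty, $\OO_w(1)$ is a point, and every $\OO_w(n)$ is finite.

\emph{The actions are free.} Read the identities as rewriting rules from left to right. Each step removes a symbol $\nu_\rho$, so rewriting terminates. The root of the left side of $\rho$ is a letter of $\mathcal{A}\cup\{z\}$ whose idle input begins with $\nu_\rho$. At every other occurrence of such a letter in a left side, the idle input begins with $\nu$. So there are no critical pairs, and every operation has a unique normal form \cite[\S~6.2]{BN}. Normal forms are planar trees with labelled leaves, and being normal does not depend on the leaf labels. Hence $S_n$ acts freely on $\OO_w(n)$.

\emph{The case $w=e$.} Let $X$ be an $R[\OO_w]$-interval. Applying $\eps$ to the idle factor turns each $g\in\mathcal{A}\cup\{z\}$ into a chain endomorphism of $X$ fixing $p_0$ and $p_1$. Since $\eps$ is a morphism, these endomorphisms and $t$ satisfy \eqref{eq:r1}--\eqref{eq:r3}, read as identities of cooperations. If $w=e$ in $G$, then \eqref{eq:r1} gives $zw=z$. The operation $z\,t(zx,zy)$ is then commutative by \eqref{eq:r2}. It is associative by $zz=z$ and \eqref{eq:r3}, applied to $zx$, $zy$ and $zy'$. This contradicts lemma~\ref{lem:com}.

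For any $w$, the same argument excludes $X=I$. Indeed, a chain endomorphism of $I$ fixing $p_0$ and $p_1$ is the identity, so again $zw=z$. A coaction of $\BE$ would make $R\otimes I$ an $R[\OO_w]$-interval, so there is no such coaction.

\emph{The case $w\neq e$.} Let $X$ have basis $p_0,p_1$ in degree $0$ and $q_s$, $s\in G$, in degree $1$, with $\partial q_s=p_1-p_0$. Let each generator $f$ act by $f(p_i)=p_i\otimes p_i$ and
\[
f(q_s)=\begin{cases}
q_{sf}\otimes p_0+p_1\otimes q_e&\text{if }f\in\mathcal{A},\\
p_0\otimes q_e+q_e\otimes p_1&\text{if }f=t\text{ and }s\ne e,\\
q_e\otimes p_0+p_1\otimes q_e&\text{otherwise.}
\end{cases}
\]
These are chain-maps compatible with $\eps$. A tree of generators sends $q_s$ to a sum with one term for each leaf. That term has an element $q_{s'}$ at the leaf, $p_1$ at the earlier leaves and $p_0$ at the later ones. The order is the planar order, except that the branches are exchanged at each $t$ that receives a subscript other than $e$.

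It therefore suffices to compare orders and subscripts on the two sides of each identity. The only $t$ that receives a subscript other than $e$ is the one on the right of \eqref{eq:r2}, which receives $w$. So the orders agree, by the way the idle inputs were filled. Every leaf receives $e$, except that $x$ in $rx=r'x$ receives $sr=sr'$. Thus $X$ is an $R[\OO_w]$-interval, and corollary~\ref{cor:hopf} applies.
\end{proof}

\appendix

\section{Factorization in reduced set operads}\label{app:factor}

Let $\OO$ be a reduced set operad. The results of this appendix are a version of Gallai's modular decomposition of graphs. See M\"ohring and Radermacher \cite{MR} for an axiomatic theory, and M\'endez \cite{Mendez} for its relation to set operads. We show that the needed properties follow from reducedness alone.

\begin{defn}
A nonempty subset $S\subseteq J$ is a \emph{module} of $u\in\OO(J)$ if $u=v\circ_sw$ for some $v\in\OO(J/S)$ and $w\in\OO(S)$, where $s$ is the point to which $S$ is collapsed. An operation of arity at least $2$ is \emph{indecomposable} if its only modules are $J$ and the singletons.
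\end{defn}

Since $\OO$ is reduced, $w$ must be $u|_S$. Likewise $v$ must be the restriction of $u$ to the union of $J\setminus S$ with any one element of $S$. We write $v=u/S$. The operad axioms give, for a module $S$ of $u$:
\begin{enumerate}
\item[(M1)] If $T\subseteq J$ meets $S$, then $S\cap T$ is a module of $u|_T$.
\item[(M2)] The modules of $u|_S$, and the preimages in $J$ of the modules of $u/S$, are modules of $u$.
\end{enumerate}

\begin{defn}
A \emph{complete factorization} of $u\in\OO(J)$, $J\neq\emptyset$, is a rooted tree with leaves $J$ and with vertices labelled by indecomposable operations, whose composite is $u$. It \emph{displays} the leaf-sets of its subtrees. A \emph{move} replaces a subtree $m(m(A,B),C)$ by $m(A,m(B,C))$, or conversely, where $m$ is associative and $A,B,C$ are subtrees.
\end{defn}

By (M1) and induction on the arity, any family of modules that are pairwise nested or disjoint is displayed by some complete factorization.

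\begin{lem}\label{lem:overlap}
Let $S$ and $T$ be modules of $u$ such that $A=S\setminus T$, $B=S\cap T$ and $C=T\setminus S$ are nonempty. Then $S\cup T$ is a module, and
\[
u|_{S\cup T}=m\bigl(m(u|_A,u|_B),u|_C\bigr)
\]
for an associative $m\in\OO(2)$.
\end{lem}

\begin{proof}
Choose $x\in A$, $y\in B$ and $z\in C$. Identify $u/S$ with the restriction of $u$ to $(J\setminus S)\cup\{y\}$. By (M1) it has the module $C\cup\{y\}$, so $S\cup T$ is a module of $u$ by (M2). We may now assume $J=S\cup T$.

By (M1), $A$ is a module of $u/T=u|_{A\cup\{z\}}$, and hence of $u$. By symmetry so is $C$. Also $B$ is a module of $u|_S$, and hence of $u$. Thus $u=v(u|_A,u|_B,u|_C)$ with $v=u|_{\{x,y,z\}}$. By (M1), $\{x,y\}$ and $\{y,z\}$ are modules of $v$, so
\[
v=m_1(m_2(x,y),z)=m_3(x,m_4(y,z)).
\]
Restriction to $\{x,z\}$, $\{x,y\}$ and $\{y,z\}$ gives $m_1=m_3$, $m_2=m_3$ and $m_1=m_4$. The four operations coincide, and their common value is associative.
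\end{proof}

\begin{thm}\label{thm:factor}
Any two complete factorizations of an operation are connected by moves.
\end{thm}

\begin{proof}
We use induction on the arity. If $u\in\OO(J)$ is the identity or is indecomposable, its complete factorization is unique. Otherwise every complete factorization displays a module $S$ with $1<|S|<|J|$. Two factorizations that display the same $S$ are connected, by induction applied to $u/S$ and $u|_S$.

It remains, given two such modules $S$ and $T$, to connect some factorization displaying $S$ to some factorization displaying $T$. If $S$ and $T$ are nested or disjoint, one factorization displays both. If not, apply lemma~\ref{lem:overlap}, and choose complete factorizations of $u/(S\cup T)$, $u|_A$, $u|_B$ and $u|_C$. The two bracketings give complete factorizations of $u$ that differ by one move. One displays $S=A\cup B$ and the other displays $T=B\cup C$.
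\end{proof}

\section{Constructions with coalgebras}\label{app:coalg}

\subsection{Extension from degree zero}

The next lemma dualizes the universal property of noncommutative differential forms \cite[\S~1]{CQ}.

\begin{lem}\label{lem:extend}
Let $C$ be a non-negatively graded coassociative counital differential graded coalgebra, and let $Y$ be a set. Every coalgebra morphism $f\colon C_0\to R[Y]$ extends uniquely to a morphism $F\colon C\to N_*(EY)$. Consequently, if $\HH$ is a non-negatively graded Hopf operad, every morphism of Hopf operads $\HH_0\to R[\OO]$ extends uniquely to a morphism $\HH\to N_*(E\OO)$.
\end{lem}

\begin{proof}
Give the dual of $C$ the unsigned convolution product and the differential $d\alpha=\alpha\partial$. Let $e_y$ be the coefficient of $y$ in $f$. The $e_y$ are orthogonal idempotents with sum $1$; this sum and those below are finite on each element of $C$. For a nondegenerate simplex of $EY$ put
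\[
[y_0\cdots y_n]=e_{y_0}\,de_{y_1}\cdots de_{y_n}.
\]
When $C=N_*(EY)$ and $f$ is the identity, this is the cochain dual to $(y_0,\dots,y_n)$. So the only possible extension is
\[
F(c)=\sum\bigl\langle[y_0\cdots y_n],c\bigr\rangle\,(y_0,\dots,y_n).
\]

For $y\neq z$ we have $e_y\,de_z=-(de_y)e_z$. By induction, $[y_0\cdots y_n]=[y_0\cdots y_n]e_{y_n}$. Therefore $[y_0\cdots y_n][z_0\cdots z_m]$ equals $[y_0\cdots y_nz_1\cdots z_m]$ if $y_n=z_0$, and is zero otherwise. This says that $F$ preserves coproducts, and it preserves counits since $\sum e_y=1$. The identities
\[
de_z=\sum_{y\neq z}\bigl([yz]-[zy]\bigr),\qquad d[y_0\cdots y_n]=de_{y_0}\cdots de_{y_n}
\]
hold in the duals of both $C$ and $N_*(EY)$. The dual of $F$ preserves products and these sums, so $F$ is a chain-map. The statement about operads follows from uniqueness, because all their structure maps are coalgebra morphisms.
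\end{proof}

\subsection{Adjoining a counit}

\begin{lem}\label{lem:counit}
Let $\HH$ be a Hopf operad with $\HH(0)=R$. If there is an operad morphism $\HH_{>0}\to\BE_{>0}$ that preserves counits, then $I$ can be made an $\HH$-interval.
\end{lem}

\begin{proof}
The subcomplex $Rp_0\subset I$ is an $\BE_{>0}$-subcoalgebra. So $D=I/Rp_0$ is an $\BE_{>0}$-coalgebra, and hence an $\HH_{>0}$-coalgebra. It has a basis $p,q$ with $\partial q=p$, and $u(p)=\eps(u)p^{\otimes J}$ for $u\in\HH(J)$, $J\neq\emptyset$.

For any finite $J$, let $u\in\HH(J)$ act on $X=Rp_0\oplus D$ by
\[
p_0\mapsto\eps(u)\,p_0^{\otimes J},\qquad x\mapsto\sum_{\emptyset\ne T\subseteq J}(u|_T)(x)\otimes p_0^{\otimes(J\setminus T)}\quad(x\in D).
\]
Restriction to the empty set is a coalgebra morphism to $R$, so it equals $\eps$. Let $w\in\HH(S)$. If $T$ misses $S$, then $(u\circ_sw)|_T=\eps(w)\,u|_T$. Otherwise
\[
(u\circ_sw)|_T=u|_{(T\setminus S)\cup\{s\}}\circ_sw|_{T\cap S}.
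\]
These two formulas show, term by term, that the action respects composition. So $X$ is an $\HH$-coalgebra.

Put $p_1=p_0+p$. Expanding the tensor power gives $u(p_1)=\eps(u)p_1^{\otimes J}$. The map $X\to R$ that sends $p_0$ to $1$ and $D$ to $0$ is a morphism. Finally $\partial q=p_1-p_0$, so the underlying weak interval is $I$.
\end{proof}

\end{document}
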